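\documentclass[aps,onecolumn,showpacs,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Fractional dynamics on arbitrary networks: A universal L\'evy bound and a threshold for efficient navigation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds of optimal order for the random walk generated by the fractional Laplacian $\Lm^\gamma$ on every connected, undirected and unweighted network with $N$ nodes. The probability of a jump to a given node at distance $d$ never exceeds $(16/\pi)\,d^{-(1+2\gamma)}$. This gains a full power of $d$ over the previous general bound, removes its dependence on the largest degree, and matches the L\'evy exponent of the ring. We also find the worst-case order of the average return probability, of the global time and of the mean first passage time, for every size and every bound on the mean degree. The global time remains bounded on all networks if and only if $\gamma\le 1/3$. Finally, we prove that the fractional walk has a smaller Kemeny constant than the normal walk on wide classes of networks, but not on all networks. For each $0<\gamma<1$ it can be less efficient, and the largest possible excess of its Kemeny constant has order exactly $N^{\gamma/(1+\gamma)}$.
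\end{abstract}

\pacs{89.75.Hc, 05.40.Fb, 02.50.-r, 02.10.Ox}

\maketitle

\section{Introduction}

Random walks are a basic model of transport and search on networks, and their performance depends strongly on the structure on which they take place. The mean time needed to reach a random target, known as the Kemeny constant, is proportional to the number of nodes $N$ on every network of diameter two \cite{LiSunYang}, whereas it grows as $N^3$ on two cliques joined by a long path \cite{Breen}. For the normal random walk the worst case is well understood. Bounds of optimal order are known for the relaxation time \cite{Landau}, for the mean first passage time \cite{Brightwell}, and for the entire spectrum and the average return probability \cite{LyonsGharan}.

Long-range steps offer a way around such bottlenecks \cite{RM2012}. Riascos and Mateos \cite{RM2014} generated them with a fractional power $\Lm^\gamma$ of the Laplacian matrix. On a ring they found that the transition probability decays with the distance as $d^{-(1+2\gamma)}$, and the return probability with time as $t^{-1/(2\gamma)}$. From this solution and from computations on several model networks, they concluded that the fractional walk navigates more efficiently than the normal one and makes any network behave as a small world. Explicit results were later obtained for lattices and other regular structures \cite{Lattice,Recurrence}, and for other functions of the Laplacian \cite{Functions}.

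Much less is known for an arbitrary network. Benzi \textit{et al.} \cite{Benzi} bounded the entries of $\Lm^\gamma$ by a multiple of $\mu_N^\gamma d^{-\gamma}$, where the largest Laplacian eigenvalue $\mu_N$ is of the order of the largest degree; see also Ref.~\cite{Bianchi}. Schweitzer \cite{Schweitzer}, with an argument valid for all positive semidefinite matrices, improved this to $\mu_N^\gamma d^{-2\gamma}$. This remains the general estimate in use \cite{Filippo}, and it is one power of $d$ away from the ring. As to efficiency, Estrada \cite{Estrada} observed that $e^{-t\Lm^\gamma}$ relaxes more slowly than $e^{-t\Lm}$ when the algebraic connectivity exceeds one. These two processes jump at different rates, so the comparison at an equal number of steps, which is the one made in Ref.~\cite{RM2014}, is a separate question. To our knowledge neither that question nor the worst-case behavior of the fractional walk has been settled.

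In this paper we treat these problems with no assumption on the geometry. We begin with two estimates for the local spectrum of the Laplacian. Next, we show that the power law of the ring bounds the transition probabilities of every network [Eq.~(\ref{Levy})]. We then obtain the slowest possible decay of the average return probability [Eq.~(\ref{Return})] and the largest possible global time [Eq.~(\ref{Tmax})], where a threshold appears at $\gamma=1/3$. Lastly, we compare the two walks on the same network [Eq.~(\ref{Compare})] and determine by how much the fractional one can lose [Eq.~(\ref{Excess})].

\section{Dynamics on networks}

Throughout, a network is a connected undirected graph with $N\ge2$ nodes and no loops, weights or multiple links. It has adjacency matrix $\mathbf A$, degrees $k_i$, geodesic distances $d_{ij}$ and Laplacian $\Lm=\Dm-\mathbf A$, with $\Dm=\mathrm{diag}(k_i)$. Averages over the nodes are written $\av{k}$ and $\av{k^\gamma}$. For $2\le\kappa\le N$, we denote by $\mathcal G(N,\kappa)$ the set of networks with $N$ nodes and $\av k\le\kappa$, so that $\kappa=N$ imposes no restriction. The relation $a\asymp b$ means that $a/b$ lies between two absolute positive constants. With $\asymp_\gamma$ these constants may depend on $\gamma$. The letter $c$ stands for absolute positive constants.

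Let $0=\mu_1<\mu_2\le\dots\le\mu_N$ be the eigenvalues of $\Lm$, with real orthonormal eigenvectors $|\Psi_m\rangle$. To each node we attach the probability measure $\nu_i$ that gives weight $\langle i|\Psi_m\rangle^2$ to $\mu_m$, and we put $F_i(\lambda)=\nu_i((0,\lambda])$. Because $L_{ii}=k_i$ and $(\Lm^2)_{ii}=k_i^2+k_i$,
\begin{equation}\label{Moments}
\int\mu\,d\nu_i=k_i,\qquad \int(\mu-k_i)^2\,d\nu_i=k_i .
\end{equation}
By Chebyshev's inequality, a node of large degree has little weight on the slow modes:
\begin{equation}\label{Cheb}
F_i(\lambda)\le 4/k_i\qquad\text{for }\lambda\le k_i/2 .
\end{equation}

A second estimate follows from connectivity alone. It is a variant of the spectral embedding bounds of Ref.~\cite{LyonsGharan}. The vector $|f\rangle=\sum_{0<\mu_m\le\lambda}|\Psi_m\rangle\langle\Psi_m|i\rangle$ satisfies $f_i=\|f\|^2=F_i(\lambda)$ and $\langle f|\Lm|f\rangle\le\lambda F_i(\lambda)$. Its components add up to zero, so $f^+=\max(f,0)$ vanishes at some node. Summing over the links $xy$ of a shortest path from $i$ to that node, and using the Cauchy--Schwarz inequality, we have
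\begin{equation*}
F_i(\lambda)^2=\sum_{xy}(f_x^+-f_y^+)(f_x^++f_y^+)\le\sqrt{\lambda F_i(\lambda)}\,\sqrt{4F_i(\lambda)} .
\end{equation*}
Since $\sum_iF_i(\mu_{j+1})\ge j$, it follows that
\begin{equation}\label{Sqrt}
F_i(\lambda)\le2\sqrt\lambda,\qquad \mu_{j+1}\ge\left(\frac{j}{2N}\right)^2 .
\end{equation}
The optimal form of the last inequality is due to Friedman \cite{Friedman}.

\section{Fractional transition probabilities}

For $0<\gamma\le1$ the fractional Laplacian is $\Lm^\gamma=\sum_{m\ge2}\mu_m^\gamma|\Psi_m\rangle\langle\Psi_m|$, and the same sum with exponent $-\gamma$ defines $\Lm^{-\gamma}$. The walk of Ref.~\cite{RM2014} has the transition matrix $\mathbf W^{(\gamma)}$ with elements
\begin{equation}
w^{(\gamma)}_{i\to j}=\delta_{ij}-\frac{(\Lm^\gamma)_{ij}}{k_i^{(\gamma)}},\qquad k_i^{(\gamma)}=(\Lm^\gamma)_{ii}=\int\mu^\gamma d\nu_i ,
\end{equation}
and $\gamma=1$ gives the normal walk. The fractional degree $k_i^{(\gamma)}$ obeys
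\begin{equation}\label{Degree}
2^{\gamma-1}k_i^\gamma\le k_i(k_i+1)^{\gamma-1}\le k_i^{(\gamma)}\le(1-1/N)^{1-\gamma}k_i^\gamma .
\end{equation}
The upper bound is H\"older's inequality, as $\nu_i$ has mass $1-1/N$ on $\mu>0$. The lower bound is Jensen's inequality for the convex function $\mu^{\gamma-1}$ and the probability measure $\mu\,d\nu_i/k_i$, whose mean is $k_i+1$. H\"older's inequality in the eigenbasis also gives, for every vector $f$,
\begin{equation}\label{Holder}
\langle f|\Lm^\gamma|f\rangle\le\|f\|^{2(1-\gamma)}\langle f|\Lm|f\rangle^\gamma .
\end{equation}

To study the long jumps, let $0<\gamma<1$ and consider the standard representation \cite{Bhatia}
\begin{equation}\label{Integral}
\Lm^\gamma=\frac{\sin\pi\gamma}{\pi}\int_0^\infty s^{\gamma-1}\left[\mathbf I-s(\Lm+s)^{-1}\right]ds .
\end{equation}
The matrix $(\Lm+s)^{-1}$ has positive entries, as its expansion in powers of $(\Dm+s)^{-1}\mathbf A$ shows, and each of its columns adds up to $1/s$. In particular the off-diagonal entries of $\Lm^\gamma$ are negative and $\mathbf W^{(\gamma)}$ is stochastic. We fix $i\ne j$ and write $d=d_{ij}$. Let $u$ and $v$ be the columns $i$ and $j$ of $(\Lm+s)^{-1}$, and let $g=u_j=v_i$. We will bound $g$ in two ways, neither of which involves the degrees.

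For $x\ne i$ we have $(k_x+s)u_x=\sum_yA_{xy}u_y$, so some neighbor of $x$ has a strictly larger value of $u$. Following such neighbors from $j$ produces a path that can only end at $i$. This path has more than $d$ nodes, and $u\ge g$ on all of them. Hence
\begin{equation}\label{g1}
g\le\frac{1}{sd}.
\end{equation}

The second bound adapts the cutset argument of Nash-Williams \cite{NashWilliams} to a network whose links are reweighted in the manner of a Doob transform. Define
\begin{equation*}
\phi_{xy}=A_{xy}(u_xv_y-u_yv_x),\qquad \rho_x=u_x+v_x,\qquad h_x=v_x/\rho_x .
\end{equation*}
The equations satisfied by $u$ and $v$ give $\sum_y\phi_{xy}=g(\delta_{xi}-\delta_{xj})$. Thus the antisymmetric function $\phi$ is a flow of strength $g$ from $i$ to $j$. On each link $h_y-h_x=\phi_{xy}/(\rho_x\rho_y)$, and $0<h<1$. Summation by parts, with each link counted once, yields
\begin{equation}\label{Energy}
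\sum_{\text{links}}\frac{\phi_{xy}^2}{\rho_x\rho_y}=\sum_{\text{links}}\phi_{xy}(h_y-h_x)=g\,(h_j-h_i)\le g .
\end{equation}
Now let $Z_l$ be the sum of $\rho_x$ over the layer of nodes at distance $l$ from $i$, so that $\sum_lZ_l=2/s$. For $0\le l<d$, the links between the layers $l$ and $l+1$ carry a net flow $g$. The sum of $\rho_x\rho_y$ over these links is at most $Z_lZ_{l+1}$, because two nodes share at most one link. By the Cauchy--Schwarz inequality they contribute at least $g^2/(Z_lZ_{l+1})$ to Eq.~(\ref{Energy}). Therefore $\sum_{l<d}(Z_lZ_{l+1})^{-1}\le1/g$, and H\"older's inequality gives
\begin{equation}\label{g2}
d^3\le\Big(\sum_{l<d}Z_l\Big)\Big(\sum_{l<d}Z_{l+1}\Big)\Big(\sum_{l<d}\frac1{Z_lZ_{l+1}}\Big)\le\frac{4}{s^2g},
\qquad\text{that is,}\qquad g\le\frac{4}{s^2d^3}.
\end{equation}

In the off-diagonal entry of Eq.~(\ref{Integral}) we use Eq.~(\ref{g1}) for $s\le4/d^2$ and Eq.~(\ref{g2}) for $s\ge4/d^2$. The outcome is
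\begin{equation}\label{Entries}
0<-(\Lm^\gamma)_{ij}\le\frac{4^\gamma\sin\pi\gamma}{\pi\gamma(1-\gamma)}\;d_{ij}^{-(1+2\gamma)} .
\end{equation}
With $\sin\pi\gamma\le4\gamma(1-\gamma)$ and Eq.~(\ref{Degree}), we conclude that on every network, and for all $i\neq j$,
\begin{equation}\label{Levy}
w^{(\gamma)}_{i\to j}\le\frac{16}{\pi}\,k_i^{-\gamma}\,d_{ij}^{-(1+2\gamma)} .
\end{equation}
On a ring with $N\to\infty$ one has $-(\Lm^\gamma)_{ij}\sim\pi^{-1}\Gamma(2\gamma+1)\sin(\pi\gamma)\,d_{ij}^{-(1+2\gamma)}$ at large distances \cite{RM2014}. The exponent in Eqs.~(\ref{Entries}) and (\ref{Levy}) is therefore optimal. Whatever its hubs or its density, no network has transition probabilities that decay more slowly than those of the ring.

\section{Relaxation times and return probability}

From here on $0<\gamma\le1$. Let $0=\zeta_1<\zeta_2\le\dots\le\zeta_N\le2$ be the eigenvalues of $\mathbf I-\mathbf W^{(\gamma)}$, whose sum is $N$. We call $\tau_j=\tau_j^{(\gamma)}=1/\zeta_{j+1}\ge1/2$, for $1\le j<N$, the relaxation times. For a walker that jumps at unit rate, the average return probability and the global time are \cite{RM2014}
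\begin{equation}\label{Defs}
p_0^{(\gamma)}(t)=\frac1N+\frac1N\sum_{j=1}^{N-1}e^{-t/\tau_j},\qquad \bar T_\gamma=\frac1N\sum_{j=1}^{N-1}\tau_j ,
\end{equation}
and $K_\gamma=N\bar T_\gamma$ is the Kemeny constant. The Courant--Fischer principle reads
\begin{equation}\label{MinMax}
\tau_j=\max_{\dim U=j+1}\ \min_{0\ne f\in U}\frac{\sum_ik_i^{(\gamma)}f_i^2}{\langle f|\Lm^\gamma|f\rangle},
\end{equation}
where the quotient is $+\infty$ for constant $f$. Each $U$ contains a $j$-dimensional subspace orthogonal to the constants. Expanding its vectors in the basis $\mu_m^{-\gamma/2}|\Psi_m\rangle$ and using $k_i^{(\gamma)}\le k_i^\gamma$, we obtain
\begin{equation}\label{Xdef}
\tau_j\le\sigma_j(\mathbf X)^2,\qquad X_{im}=(k_i/\mu_m)^{\gamma/2}\langle i|\Psi_m\rangle\quad(m\ge2),
\end{equation}
where $\sigma_j$ denotes the $j$th largest singular value.

Put $r=N/j$ and $l=\lceil j/2\rceil$, and let $\mathbf Y$ be $\mathbf X$ without the $l-1$ columns $m\le l$. Since $j\ge2l-1$, interlacing gives $\sigma_j(\mathbf X)\le\sigma_l(\mathbf Y)$. By Eq.~(\ref{Sqrt}), the columns of $\mathbf Y$ have $\mu_m\ge(4r)^{-2}$. In the spirit of Cwikel's method \cite{Cwikel}, we split $\mathbf Y=\mathbf Y_1+\mathbf Y_2+\mathbf Y_3$ into parts controlled in different norms. Let $B=(16r^3)^\gamma\ge1$. The part $\mathbf Y_1$ consists of the rows with $k_i\le r$, and its operator norm is at most $\sqrt B$. In the remaining rows, $\mathbf Y_2$ has the entries $\langle i|\Psi_m\rangle$, so its operator norm is at most $1$. The part $\mathbf Y_3$ has these same entries multiplied by $(k_i/\mu_m)^{\gamma/2}-1$, and
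\begin{equation*}
\left|(k_i/\mu_m)^{\gamma/2}-1\right|\le(16r^2k_i)^{\gamma/2}\,\frac{2|\mu_m-k_i|}{k_i}.
\end{equation*}
Indeed, if $\mu_m\ge k_i/2$ the left side is at most $|k_i/\mu_m-1|\le2|\mu_m-k_i|/k_i$. If $\mu_m<k_i/2$ it is at most $(16r^2k_i)^{\gamma/2}$, and the last factor exceeds one. The variance in Eq.~(\ref{Moments}) now bounds the Frobenius norm:
\begin{equation*}
l\,\sigma_l(\mathbf Y_3)^2\le\|\mathbf Y_3\|_F^2\le4(16r^2)^\gamma\sum_{k_i>r}k_i^{\gamma-1}\le4jB .
\end{equation*}
Thus $\sigma_l(\mathbf Y)\le(2+\sqrt8)\sqrt B$, which implies $\tau_j\le400\,r^{3\gamma}$.

For sparse networks we can do better with Araki's inequality \cite{Araki}. It states that for positive semidefinite matrices $\mathbf P$ and $\mathbf Q$, for $0<\gamma\le1$ and for every $n$,
\begin{equation}\label{Araki}
\prod_{m=1}^n\lambda_m\big(\mathbf P^{\gamma/2}\mathbf Q^\gamma\mathbf P^{\gamma/2}\big)\le\prod_{m=1}^n\lambda_m\big(\mathbf P^{1/2}\mathbf Q\,\mathbf P^{1/2}\big)^\gamma ,
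\end{equation}
where $\lambda_m$ is the $m$th largest eigenvalue. We use it together with Weyl's lemma \cite{Bhatia}: if two nonincreasing nonnegative sequences satisfy $\prod_{m\le n}a_m\le\prod_{m\le n}b_m$ for all $n$, then $\sum a_m^p\le\sum b_m^p$ for all $p>0$. Take $\mathbf P=\Dm$ and $\mathbf Q=\sum_{m>l}\mu_m^{-1}|\Psi_m\rangle\langle\Psi_m|$, so that the matrix on the left of Eq.~(\ref{Araki}) is $\mathbf Y\mathbf Y^T$. From Eq.~(\ref{Sqrt}), $Q_{ii}\le\int_{(4r)^{-2}}^\infty\lambda^{-2}F_i(\lambda)\,d\lambda\le16r$. With $p=1/\gamma$ we find $l\,\sigma_l(\mathbf Y)^{2/\gamma}\le\mathrm{Tr}(\Dm\mathbf Q)\le16rN\av k$, and hence $\tau_j\le(32\av kr^2)^\gamma$. Altogether,
\begin{equation}\label{TauUp}
\tau_j\le400\left[r^2\min(r,\av k)\right]^\gamma,\qquad r=N/j .
\end{equation}

One family of networks shows that this is optimal. For an integer $2\le b\le N/12$, let $n=\lfloor N/4b\rfloor\ge N/8b$. We start from the path $1,\dots,N$ and, for $\alpha=1,\dots,n$, turn the block $C_\alpha=\{(2\alpha-1)b+1,\dots,2\alpha b\}$ into a clique. We call the result a necklace. Its degrees are at most $b$, and its second half is a bare path. In the cliques $k_i\ge b/2$, so there $k_i^{(\gamma)}\ge b^\gamma/2$.

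Let $j\le N/12b$, which implies $j+1\le n-1$. Consider the $(j+1)$-dimensional space of sequences $y_0,\dots,y_n$ spanned by $\sin(\pi m\alpha/n)$, $1\le m\le j+1$. These sequences satisfy $y_0=y_n=0$ and $\sum(y_\alpha-y_{\alpha-1})^2\le(2\pi j/n)^2\|y\|^2$. We let $f$ equal $y_\alpha$ on $C_\alpha$, interpolate linearly between $y_{\alpha-1}$ and $y_\alpha$ on the $b$ nodes before $C_\alpha$, and set $f=0$ after $C_n$. Then
\begin{equation*}
\|f\|^2\le2b\|y\|^2,\qquad\langle f|\Lm|f\rangle\le\frac1b\Big(\frac{2\pi j}{n}\Big)^2\|y\|^2,\qquad\sum_ik_i^{(\gamma)}f_i^2\ge\frac{b^{1+\gamma}}2\|y\|^2 .
\end{equation*}
By Eqs.~(\ref{Holder}) and (\ref{MinMax}), the necklace has
\begin{equation}\label{TauLow}
\tau_j\ge\frac{b^\gamma}{4}\Big(\frac{N}{16\pi j}\Big)^{2\gamma}\qquad\text{for all } j\le\frac{N}{12b}.
\end{equation}
For $r\ge24$ we choose $b=\lfloor\min(\kappa,r/12)\rfloor$, and for $r<24$ it suffices that $\tau_j\ge1/2$. In this way every relaxation time has the worst-case order
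\begin{equation}\label{TauMax}
\max_{\mathcal G(N,\kappa)}\tau_j\asymp\left[r^2\min(r,\kappa)\right]^\gamma .
\end{equation}

We now insert Eq.~(\ref{TauUp}) in Eq.~(\ref{Defs}) and bound the decreasing sum by an integral over $j/N\in(0,\infty)$. For every network in $\mathcal G(N,\kappa)$ and all $t>0$ this gives
\begin{equation}\label{Return}
p_0^{(\gamma)}(t)-\frac1N\le C(\gamma)\,\min\left\{t^{-1/(3\gamma)},\ \sqrt\kappa\;t^{-1/(2\gamma)}\right\},
\end{equation}
where $C(\gamma)$ depends only on $\gamma$. To see that this is sharp, let $t\ge1$ and call the minimum $1/r_t$, so that $[r_t^2\min(r_t,\kappa)]^\gamma=t$. If $N\ge2r_t$, Eq.~(\ref{TauMax}) with $j=\lfloor N/2r_t\rfloor$ provides a network with $\tau_j\ge ct$. On it $p_0^{(\gamma)}(t)-1/N\ge e^{-1/c}/(4r_t)$.

Thus the ring law $t^{-1/(2\gamma)}$ is the slowest one among networks of bounded mean degree, while among all networks the slowest law is $t^{-1/(3\gamma)}$. At $\gamma=1$ the latter reduces to the bound $t^{-1/3}$ of Lyons and Oveis Gharan \cite{LyonsGharan}.

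\section{Global time and the small-world threshold}

Every network has $\bar T_\gamma\ge1/4$, and $\bar T_\gamma\to1$ on large complete graphs. We therefore take the dynamical small-world property to mean that $\bar T_\gamma$ stays bounded as $N$ grows. Summing Eq.~(\ref{TauUp}) would leave a spurious logarithm at $\gamma=1/3$, so we work node by node. Equation~(\ref{Xdef}) implies
\begin{equation}\label{Trace}
\bar T_\gamma\le\frac1N\sum_ik_i^\gamma(\Lm^{-\gamma})_{ii},\qquad(\Lm^{-\gamma})_{ii}=\gamma\int_0^\infty\lambda^{-\gamma-1}F_i(\lambda)\,d\lambda .
\end{equation}
The function $F_i$ vanishes below $(2N)^{-2}$. Up to $\lambda=k_i^{-2}$ we bound it by $2\sqrt\lambda$ and substitute $\lambda=x^{-2}$. Beyond that point, Eq.~(\ref{Cheb}) bounds it by $4/k_i$ plus the indicator of $\lambda>k_i/2$. We obtain
\begin{equation}\label{Local}
k_i^\gamma(\Lm^{-\gamma})_{ii}\le2+4k_i^{3\gamma-1}+4\gamma\,\Phi(k_i),\qquad\Phi(k)\equiv k^\gamma\int_k^{2N}x^{2\gamma-2}dx .
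\end{equation}
If $\gamma\le1/3$, then $\Phi(k_i)\le k_i^{3\gamma-1}/(1-2\gamma)\le3$, and therefore
\begin{equation}\label{Ten}
\bar T_\gamma\le10\qquad\text{on every network, for }\gamma\le1/3 .
\end{equation}

For $\gamma\ge1/3$, note that the interval $[k,2k]$ alone gives $\Phi(k)\ge k^{3\gamma-1}/2$ whenever $k\le N$. The right side of Eq.~(\ref{Local}) is then at most $2+12\Phi(k_i)$. If $k\ge\kappa$, clearly $\Phi(k)\le(k/\kappa)\Phi(\kappa)$. If $k<\kappa$,
\begin{equation*}
\Phi(k)\le\Phi(\kappa)+\int_k^\kappa\Big(\frac kx\Big)^\gamma x^{3\gamma-1}\frac{dx}{x}\le\Phi(\kappa)+\frac{\kappa^{3\gamma-1}}{\gamma}\le7\Phi(\kappa).
\end{equation*}
Averaging over the nodes, we find $\bar T_\gamma\le2+96\,\Phi(\kappa)$ on $\mathcal G(N,\kappa)$.

For the opposite inequality we may assume $N\ge24$, since $\Phi$ is bounded otherwise. Take the necklace with $b=\lfloor\min(\kappa,N/12)\rfloor\ge\kappa/24$, and let $J=\lfloor N/12b\rfloor\ge N/24\kappa$. The substitution $x=N/y$ gives
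\begin{equation}\label{SumInt}
\Phi(\kappa)=\kappa^\gamma N^{2\gamma-1}\int_{1/2}^{N/\kappa}y^{-2\gamma}dy\le25\,\kappa^\gamma N^{2\gamma-1}\sum_{j=1}^Jj^{-2\gamma}.
\end{equation}
Summing Eq.~(\ref{TauLow}) over $j\le J$, we get $\bar T_\gamma\ge c\,\Phi(\kappa)$. We have thus shown that, uniformly in $N$, $\kappa$ and $\gamma$,
\begin{equation}\label{Tmax}
\max_{\mathcal G(N,\kappa)}\bar T_\gamma\asymp1+\kappa^\gamma\int_\kappa^{2N}x^{2\gamma-2}dx .
\end{equation}
For a fixed exponent this expression has four regimes:
\begin{equation}
\max_{\mathcal G(N,\kappa)}\bar T_\gamma\asymp_\gamma
\begin{cases}
1&\text{if }0<\gamma\le1/3,\\
\kappa^{3\gamma-1}&\text{if }1/3<\gamma<1/2,\\
\kappa^{1/2}\ln(2N/\kappa)&\text{if }\gamma=1/2,\\
\kappa^\gamma N^{2\gamma-1}&\text{if }1/2<\gamma\le1 .
\end{cases}
\end{equation}
With $\kappa=N$, the largest Kemeny constant has order $N^{\max(1,3\gamma)}$. The fractional dynamics therefore induces the small-world property on all networks exactly when $\gamma\le1/3$. Among networks of bounded mean degree, the condition is $\gamma<1/2$.

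The same tools give the mean first passage time $T_{ij}$ to the hardest target. The walk is reversible with conductances $-(\Lm^\gamma)_{ij}$, so the commute time identity \cite{LyonsPeres} gives
\begin{equation*}
T_{ij}+T_{ji}=R_{ij}\sum_mk_m^{(\gamma)},\qquad R_{ij}=\max_f\frac{(f_i-f_j)^2}{\langle f|\Lm^\gamma|f\rangle}\le4\max_m(\Lm^{-\gamma})_{mm}.
\end{equation*}
Using $F_m\le\min(1,2\sqrt\lambda)$ in Eq.~(\ref{Trace}), we have $(\Lm^{-\gamma})_{mm}\le1+4\Phi(1)\le6\Phi(1)$. Hence $T_{ij}\le24N\kappa^\gamma\Phi(1)$.

Conversely, the necklace just used has $\sum_mk_m^{(\gamma)}\ge Nb^\gamma/16$. Its tail contains $2\ell-1$ consecutive nodes of degree two, with $\ell=\lfloor N/4\rfloor$. Let $\Lm_0$ be the corresponding tridiagonal block of $\Lm$. By the Schur complement formula, the same block of $(\Lm+s)^{-1}$ dominates $(\Lm_0+s)^{-1}$ as a quadratic form. Equation~(\ref{Integral}) then gives $\langle f|\Lm^\gamma|f\rangle\le\langle f|\Lm_0^\gamma|f\rangle$ for $f$ supported on these nodes; for $\gamma=1$ the two sides are equal. For the middle node $i$, the sine eigenvectors of $\Lm_0$ yield
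\begin{equation*}
R_{iN}\ge(\Lm_0^{-\gamma})_{ii}=\frac1\ell\sum_{m=1}^{\ell}\Big[2\sin\frac{\pi(2m-1)}{4\ell}\Big]^{-2\gamma}\ge\frac1\ell\sum_{m=1}^\ell\Big(\frac{\ell}{\pi m}\Big)^{2\gamma}\ge c\,\Phi(1),
\end{equation*}
where the last step is the comparison made in Eq.~(\ref{SumInt}). Consequently,
\begin{equation}
\max_{\mathcal G(N,\kappa)}\ \max_{i\ne j}T_{ij}\asymp N\kappa^\gamma\int_1^{2N}x^{2\gamma-2}dx .
\end{equation}
Over all networks this has order $N^{1+\gamma}$ for $\gamma<1/2$, $N^{3/2}\ln N$ for $\gamma=1/2$, and $N^{3\gamma}$ for $\gamma>1/2$. It extends the cubic law of Ref.~\cite{Brightwell}, and shows that some targets can take a superlinear time even when Eq.~(\ref{Ten}) holds.

\section{Efficiency of fractional and normal random walks}

We finally compare $0<\gamma<1$ with $\gamma=1$ on one and the same network. Let $\tilde\tau_j$ be given by Eq.~(\ref{MinMax}) with $k_i^\gamma$ in place of $k_i^{(\gamma)}$. These numbers are the inverses of the nonzero eigenvalues of $\Dm^{-\gamma/2}\Lm^\gamma\Dm^{-\gamma/2}$, and Eq.~(\ref{Degree}) gives $\tau_j^{(\gamma)}\le(1-1/N)^{1-\gamma}\tilde\tau_j$.

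We apply Eq.~(\ref{Araki}) with $\mathbf P=\Dm$ and $\mathbf Q=(\Lm+s)^{-1}$, and let $s\to0$. The constant mode makes the largest eigenvalue of $\Dm^{\gamma/2}(\Lm+s)^{-\gamma}\Dm^{\gamma/2}$ equal to $\av{k^\gamma}s^{-\gamma}+O(1)$. The other eigenvalues tend to the $\tilde\tau_j$, because the inverse matrix converges. The same holds at $\gamma=1$, so the divergent factors cancel and leave, for all $1\le n<N$,
\begin{equation}\label{LogMaj}
\prod_{j=1}^n\tilde\tau_j\le H^{1-\gamma}\prod_{j=1}^n\big(\tau_j^{(1)}\big)^\gamma,\qquad H\equiv\left(\frac{\av k^\gamma}{\av{k^\gamma}}\right)^{1/(1-\gamma)}\ge1 .
\end{equation}
The number $H$ measures the heterogeneity of the degrees. Weyl's lemma gives $\sum_j\tilde\tau_j\le H^{1-\gamma}(\tau_1^{(1)})^\gamma+\sum_{j\ge2}(\tau_j^{(1)})^\gamma$, and H\"older's inequality turns this into
\begin{equation}\label{Compare}
K_\gamma\le K_*^{1-\gamma}K_1^\gamma,\qquad K_*\equiv(1-1/N)(N-2+H).
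\end{equation}
Equality holds on complete graphs. The fractional walk is strictly more efficient whenever $K_1>K_*$, and we give three cases in which this happens.

First, $\sum\zeta_m=N$ implies $K_1\ge(N-1)^2/N$. Equality requires all nonzero $\zeta_m$ to coincide, which occurs only for the complete graph. A regular network has $H=1$ and $K_*=(N-1)^2/N$, so $K_\gamma<K_1$ on every regular network that is not complete.

Second, suppose that $N\ge3$ and $k_{\max}^2\le N\av k/2$, that is, the largest degree does not exceed the square root of the number of links. From $k_i^\gamma\ge k_ik_{\max}^{\gamma-1}$ we get $H\le k_{\max}/\av k\le N/(2k_{\max})$. We sum the identity $1/\zeta=2-\zeta+(1-\zeta)^2/\zeta$ over the nonzero eigenvalues of the normal walk, and use $\zeta\le2$ and $\mathrm{Tr}[(\mathbf W^{(1)})^2]=\sum_{i,j}A_{ij}/(k_ik_j)\ge N/k_{\max}$. This gives
\begin{equation*}
K_1\ge N-\frac52+\frac{N}{2k_{\max}}>N-3+\frac1N+H\ge K_* ,
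\end{equation*}
so again $K_\gamma<K_1$ for every $0<\gamma<1$.

Third, $H$ is always small compared with $N$. Define $\theta$ by $\theta^{1+\gamma}=\sum_ik_i^\gamma\ge N$. The nodes with $k_i\le\theta$ have total degree at most $\theta^2$. There are at most $\theta$ other nodes, with at most $\theta^2/2$ links among them. Hence $N\av k\le3\theta^2$ and $H^{1-\gamma}\le3^\gamma(N/\theta)^{1-\gamma}$, which gives
\begin{equation}\label{Hmax}
H\le3^{\gamma/(1-\gamma)}N^{\gamma/(1+\gamma)} .
\end{equation}
The fractional walk therefore wins on any network with $\bar T_1\ge1+3^{\gamma/(1-\gamma)}N^{-1/(1+\gamma)}$. Moreover, by Eq.~(\ref{Compare}) and the inequality between the arithmetic and geometric means, every network satisfies
\begin{equation}\label{ExcessUp}
K_\gamma-K_1\le(1-\gamma)(K_*-K_1)\le(1-\gamma)(H-1).
\end{equation}

The remaining window does contain networks on which the fractional walk loses. Take a clique $C$ of $M$ nodes and $a\ge3$ mutually nonadjacent hubs, each linked to all of $C$. For each pair of hubs add $q\ge1$ nodes of degree two, linked to both, which we call connectors. There are $n=qa(a-1)/2$ connectors and $N=M+a+n$ nodes, and the hubs have degree $k_h=M+q(a-1)$. The eigenvectors of the normal walk fall into four groups, whose dimensions add up to $N$.

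(i) The vectors supported on $C$ with zero sum have eigenvalue $-1/(M+a-1)$ for $\mathbf W^{(1)}$. They give $M-1$ relaxation times smaller than $1$.

(ii) The vectors supported on the connectors, with zero sum around each hub, have eigenvalue $0$. The $a$ constraints are independent for $a\ge3$, so they give $n-a$ times equal to $1$.

(iii) Assign to the hubs values $z_x$ with zero sum, to the connectors of the pair $xy$ the value $(z_x+z_y)/(2\lambda)$, and to $C$ the value zero. This is an eigenvector with eigenvalue $\lambda$ when $\lambda^2=q(a-2)/(2k_h)$, which is less than $1/2$. We obtain $a-1$ pairs of times, each pair with sum $2/(1-\lambda^2)<4$.

(iv) On the vectors that are constant on the connectors, on the hubs and on $C$, the matrix $\mathbf I-\mathbf W^{(1)}$ acts as
\begin{equation*}
\begin{pmatrix}1&-1&0\\ \epsilon-1&1&-\epsilon\\0&-\eta&\eta\end{pmatrix},\qquad\epsilon=\frac M{k_h},\quad\eta=\frac a{M+a-1}.
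\end{equation*}
Its two nonzero eigenvalues have sum $2+\eta$ and product $\epsilon+\eta(2-\epsilon)$. The two times thus add up to at most $2/\epsilon=2+4n/(aM)$.

Collecting the four groups, we have
\begin{equation}\label{Normal}
K_1\le N+2a-3+\frac{4n}{aM},\qquad\tau_1^{(1)}\le\max\Big\{4,\ 2+\frac{4n}{aM}\Big\}.
\end{equation}

For the fractional walk, assume $n\le M^{1+\gamma}$. Let $S$ and $S'$ be the total fractional degrees of $C$ and of its complement. By Eq.~(\ref{Degree}) both are at least $n/2$. In Eq.~(\ref{MinMax}) we take $U$ spanned by the constants and the indicator $f$ of $C$. Over the shifts of $f$ by a constant, the least numerator is $SS'/(S+S')\ge n/4$. The denominator is unchanged by these shifts, and it is at most $Ma^\gamma$ by Eq.~(\ref{Holder}). Therefore
\begin{equation}\label{Slow}
\tau_1^{(\gamma)}\ge\frac{n}{4a^\gamma M}.
\end{equation}
The other $N-2$ times have inverses that add up to at most $N$, so their sum is at least $(N-2)^2/N\ge N-4$. With Eq.~(\ref{Normal}),
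\begin{equation}\label{Loss}
K_\gamma-K_1\ge\frac n{aM}\Big(\frac{a^{1-\gamma}}4-4\Big)-2a-1 .
\end{equation}
In physical terms, the $a$ hubs speed up the normal exchange between the clique and the connectors by a factor $a$, while the bound (\ref{Slow}) on the fractional exchange time decreases only as $a^{-\gamma}$.

We fix $a=\lceil20^{1/(1-\gamma)}\rceil$, so that the bracket in Eq.~(\ref{Loss}) is at least one. Given a large $N$, we take the largest $q$ for which $M=N-a-n\ge N^{1/(1+\gamma)}$. Then $n\le M^{1+\gamma}$ and $M\le N^{1/(1+\gamma)}+a^2$, so $n/M\sim N^{\gamma/(1+\gamma)}$. This matches Eqs.~(\ref{Hmax}) and (\ref{ExcessUp}). For every $0<\gamma<1$ and all sufficiently large $N$, we conclude that
\begin{equation}\label{Excess}
\max_{\mathcal G(N,N)}\,(K_\gamma-K_1)\asymp_\gamma N^{\gamma/(1+\gamma)} .
\end{equation}

This loss is small relative to $K_1$, but it can be large for the slowest mode. Let $a\to\infty$ with $q=\lceil a^{1/\gamma-1}\rceil$ and $M=qa$. Then $n=M(a-1)/2\le M^{1+\gamma}$ and $N\asymp a^{1+1/\gamma}$, and Eqs.~(\ref{Normal}) and (\ref{Slow}) give
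\begin{equation}
\tau_1^{(1)}\le4,\qquad\tau_1^{(\gamma)}\ge\frac{a-1}{8a^\gamma}\ge c\,N^{\gamma(1-\gamma)/(1+\gamma)} .
\end{equation}
On these networks the normal walk has a bounded relaxation time, whereas that of the fractional walk grows as a power of $N$, at least $N^{1/6}$ for $\gamma=1/2$. The exponent is again optimal. Indeed, Eq.~(\ref{LogMaj}) with a single factor, Eq.~(\ref{Hmax}) and $\tau_1^{(1)}\ge1/2$ show that $\tau_1^{(\gamma)}/\tau_1^{(1)}\le6N^{\gamma(1-\gamma)/(1+\gamma)}$ on every network.

\section{Conclusions}

We have determined how far the properties of fractional random walks found on rings and model networks extend to arbitrary networks. The L\'evy law $d^{-(1+2\gamma)}$ bounds all transition probabilities, with an absolute constant. The return law $t^{-1/(2\gamma)}$ is the slowest one at bounded mean degree, and $t^{-1/(3\gamma)}$ is the slowest one in general. For $\gamma\le1/3$, a target drawn from the stationary distribution is reached in at most $10N$ steps on average on any network, and no larger exponent gives a linear bound. The advantage over the normal walk holds for regular networks other than the complete graph, for networks without large hubs, and whenever the normal walk is not already close to optimal. It fails in general, by an amount whose order we have identified.

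All these orders are optimal, but we have not optimized the numerical constants, and our estimates certify the counterexamples only at very large sizes. The exact constants, the smallest network with $K_\gamma>K_1$, and the extension to weighted and directed networks remain open.

\begin{thebibliography}{99}
\bibitem{LiSunYang} W. Li, W. Sun, and Y. Yang, On two conjectures concerning Kemeny's constant of graphs, arXiv:2608.08797 (2026).
\bibitem{Breen} J. Breen \textit{et al.}, Computing Kemeny's constant for a barbell graph, Electron. J. Linear Algebra \textbf{35}, 583 (2019).
\bibitem{Landau} H. J. Landau and A. M. Odlyzko, Linear Algebra Appl. \textbf{38}, 5 (1981).
\bibitem{Brightwell} G. Brightwell and P. Winkler, Random Struct. Algorithms \textbf{1}, 263 (1990).
\bibitem{LyonsGharan} R. Lyons and S. Oveis Gharan, Sharp bounds on random walk eigenvalues via spectral embedding, Int. Math. Res. Not. \textbf{2018}, 7555 (2018); arXiv:1211.0589.
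\bibitem{RM2012} A. P. Riascos and J. L. Mateos, Phys. Rev. E \textbf{86}, 056110 (2012).
\bibitem{RM2014} A. P. Riascos and J. L. Mateos, Phys. Rev. E \textbf{90}, 032809 (2014); arXiv:1506.06167.
\bibitem{Lattice} T. M. Michelitsch, B. A. Collet, A. P. Riascos, A. F. Nowakowski, and F. C. G. A. Nicolleau, Fractional random walk lattice dynamics, arXiv:1608.08762.
\bibitem{Recurrence} T. M. Michelitsch \textit{et al.}, On recurrence of random walks with long-range steps generated by fractional Laplacian matrices on regular networks and simple cubic lattices, arXiv:1707.05843.
\bibitem{Functions} A. P. Riascos \textit{et al.}, Random walks with long-range steps generated by functions of Laplacian matrices, arXiv:1712.04256.
\bibitem{Benzi} M. Benzi, D. Bertaccini, F. Durastante, and I. Simunec, J. Complex Netw. \textbf{8}, cnaa017 (2020); arXiv:1912.07288.
\bibitem{Bianchi} D. Bianchi, M. Donatelli, F. Durastante, and M. Mazza, J. Math. Anal. Appl. \textbf{511}, 126020 (2022).
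\bibitem{Schweitzer} M. Schweitzer, Electron. Trans. Numer. Anal. \textbf{55}, 438 (2022); arXiv:2111.06135.
\bibitem{Filippo} A. Filippo and M. Mazza, Spectral and computational aspects of a regularized fractional Laplacian for non-local diffusion on graphs, arXiv:2606.10480 (2026).
\bibitem{Estrada} E. Estrada, New J. Phys. \textbf{23}, 073049 (2021).
\bibitem{Friedman} J. Friedman, Duke Math. J. \textbf{83}, 1 (1996).
\bibitem{Bhatia} R. Bhatia, \textit{Matrix Analysis} (Springer, New York, 1997).
\bibitem{NashWilliams} C. St. J. A. Nash-Williams, Proc. Cambridge Philos. Soc. \textbf{55}, 181 (1959).
\bibitem{Cwikel} M. Cwikel, Ann. Math. \textbf{106}, 93 (1977).
\bibitem{Araki} H. Araki, Lett. Math. Phys. \textbf{19}, 167 (1990).
\bibitem{LyonsPeres} R. Lyons and Y. Peres, \textit{Probability on Trees and Networks} (Cambridge University Press, New York, 2016).
\end{thebibliography}

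\end{document}
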